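# Monotonicity of Local Percolation Probabilities for Correlated Porous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local percolation probabilities are expected to rise monotonically from 0 to 1 with the local porosity. This expectation is proved here for correlated media. Suppose that pore voxels attract each other and that conditional correlations decay exponentially. Then, in every sufficiently large cell and for every $k$, the pore space with $k+1$ voxels stochastically dominates the pore space with $k$ voxels. The slope of the local percolation probability is determined, up to constant factors, by the fraction of pivotal voxels. The result covers anisotropic Ising ferromagnets of any porosity throughout the high temperature phase. Examples show that neither attraction nor decay can be omitted.

---

Local porosity theory [1] obtains the effective dielectric function $\epsilon_e$ of a two-component medium from the mixing law

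$$\int_0^1\left[\lambda(\phi)\frac{\epsilon_C-\epsilon_e}{\epsilon_C+2\epsilon_e}+(1-\lambda(\phi))\frac{\epsilon_B-\epsilon_e}{\epsilon_B+2\epsilon_e}\right]\mu(\phi)\,d\phi=0. \tag{1}$$

Here $\epsilon_C$ and $\epsilon_B$ are the dielectric functions assigned to a percolating and to a blocked cell of porosity $\phi$. The geometry enters through the local porosity distribution $\mu$ and the local percolation probability $\lambda$.

Hilfer, Rage and Virgin [2] made the first measurement of $\lambda$. Their preliminary sandstone data agreed with the expectation of a monotone, threshold-like rise from 0 to 1. Later tomographic data [3] showed the same trend, but also a dip for Berea sandstone, which was ascribed to heterogeneous connectivity. To interpret such a dip one must know which media cannot have one.

For independent voxels monotonicity follows from Efron's theorem [4]. It also holds for strongly Rayleigh laws [5], whose correlations are negative. Other conditions for dependent variables are studied in [6]. Pore voxels in rocks are positively correlated, and no corresponding result seems to be available even for the Ising ferromagnet. Holley's criterion [7] compares different external fields, but it does not apply to different fixed porosities. The purpose of this paper is to prove exact monotonicity for such media, and to show how it can fail.

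Let the medium be a random set of pore voxels in $\mathbb Z^3$. Let $V$ be a cubic measurement cell with $n=L^3$ voxels, let $S\subset V$ be its pore space, and let $\pi$ be the law of $S$. Write $\pi_k$ for $\pi$ conditioned on $|S|=k$. The cell percolates if a nearest neighbour path in $S$ joins the two faces normal to a chosen axis. With $f_0$ the indicator of this event,

$$\lambda(k/n,L)=\pi_k(f_0). \tag{2}$$

For stationary mixing media this is the limit of the measured histograms.

In the following definitions and in Theorem 1, $V$ may be any set of $n$ voxels and $\pi$ any strictly positive law. Let $\sigma_x$ be the indicator of $x\in S$, write $S\pm x$ for $S$ with $x$ added or removed, and put

$$D_xG(S)=G(S+x)-G(S-x),\qquad \delta_x(G)=\max_S|D_xG(S)|,$$

$$r_x(S)=\frac{\pi(S+x)}{\pi(S-x)},\qquad p_x=\frac{r_x}{1+r_x}.$$

Thus $p_x$ is the probability that $x$ is pore, given all other voxels of $V$. A *tilt* multiplies $\pi(S)$ by $\zeta^{|S|}$ and renormalizes. It leaves every $\pi_k$ unchanged. A *pinning* conditions on the states of some voxels and gives a law on the remaining ones. Distances are taken in the $\ell^1$ norm. Three hypotheses will be used.

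- **(H1) Bounded interaction.** After some tilt, $B^{-1}\le r_x(S)\le B$ for all $x$ and $S$.
- **(H2) Attraction.** Each $r_x$ is an increasing function of $S$. This is the FKG lattice condition.
- **(H3) Decay.** After any tilt and any pinning, any two free voxels $x\ne y$ satisfy
$$|\pi(\sigma_x=1\mid\sigma_y=1)-\pi(\sigma_x=1\mid\sigma_y=0)|\le Ke^{-|x-y|/\xi}.$$

All three are inherited by pinnings. The correlation length $\xi$ need not be small. Define the coupling strength $\Delta$ and the mean influence $I_k$ by

$$\Delta=B-B^{-1}+2B\max_y\sum_{x\ne y}\delta_y(\log r_x),\qquad I_k(f)=\sum_{|S|=k}\frac{\pi_k(S)}{n-k}\sum_{x\notin S}D_xf(S).$$

The number $I_k(f_0)$ is the expected fraction of matrix voxels whose opening makes a blocked cell percolate.

**Theorem 1.** *Assume (H1), and consider the statement*

$$C^{-1}I_k(f)\le\pi_{k+1}(f)-\pi_k(f)\le C\,I_k(f)\quad\text{for every increasing } f. \tag{3}$$

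*(a) If (H2) and (H3) hold, there are $n_0$ and $C$, depending only on $B,K,\xi$, such that (3) holds for all $n\ge n_0$ and all $0\le k<n$.*

*(b) Without (H2) or (H3), statement (3) holds with $C=2B^4$ whenever*

$$4B^9\Delta\,\min\left\{\frac{k+1}{n-k},\frac{n-k}{k+1}\right\}\le1.$$

*In particular it holds for all $n$ and $k$ if $4B^9\Delta\le1$.*

Statement (3) is a form of Russo's formula at fixed porosity, with no additive error. It applies to each direction separately, to percolation in all three directions at once, and to the conductance of the cell.

**Corollary 2.** *Let $V$ be a cubic cell for which (H1) holds and (3) holds for all $k$. Then $\lambda(k/n,L)$ vanishes for $k\le L-1$, increases strictly at every step up to $k=L^3-L^2+1$, and equals 1 from there on. Moreover, for $0<\phi=k/n<1$,*

$$2\Theta_L(\phi_-)-1\le\lambda(\phi,L)\le2\Theta_L(\phi_+),\qquad\frac{\phi_\pm}{1-\phi_\pm}=B^{\pm2}\frac{\phi}{1-\phi}, \tag{4}$$

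*where $\Theta_L(p)$ is the percolation probability of the cell for independent voxels of density $p$.*

Below the site percolation threshold $p_c$ the function $\Theta_L$ tends to 0 exponentially in $L$, and above it to 1 [8]. Hence (4) confines the rise of $\lambda$ to a fixed interval inside $(0,1)$, which shrinks to $p_c$ as $B\to1$.

**Corollary 3.** *Let $s_x=2\sigma_x-1$ be an Ising model with weight $\exp(\beta\sum_{\{x,y\}}J_{xy}s_xs_y+h\sum_xs_x)$. Let the couplings $J_{xy}\ge0$ be translation invariant and of finite range, but possibly anisotropic. For every $\beta<\beta_c$ there is an $L_0$, independent of $h$, such that (3) and Corollary 2 hold for all $L\ge L_0$. For sufficiently small $\beta$ they hold for all $L$.*

**Theorem 4.** *Monotonicity fails in each of the following cases.*

*(a) There is a medium obeying (H1) and (H3) with $\lambda(0.112,L)\to1$ and $\lambda(0.208,L)\to0$ as $L\to\infty$ through multiples of 5.*

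*(b) There is a medium obeying (H1) and (H2) with the same behaviour at two porosities $\phi_1(L)<\phi_2(L)$ that have distinct limits.*

*(c) For every $L\ge3$ there is an isotropic nearest neighbour Ising ferromagnet for which $\lambda(\cdot,L)$ is not monotone.*

The idea behind Theorem 1 is to add one voxel to a sample of $\pi_k$ with carefully chosen probabilities. The result is not distributed exactly as $\pi_{k+1}$, but the error in the expectation of any increasing function is smaller than the gain from the added voxel.

Several ingredients have precedents. Flows were used to establish stochastic order in [9], and Poisson equations to represent covariances in [10]. Step 2 below uses path coupling [11]. The block estimate in Step 3 follows the method of Dobrushin and Shlosman [12]. The reduction by pinning in Step 5 adapts ideas from the study of mixing times [13, 14].

**Proof of Theorem 1.** Put $j=k+1$, $m=n-k$, $Z_k=\pi(|S|=k)$ and $R(S)=\sum_{x\notin S}r_x(S)$. Summing $\pi(S+x)=r_x(S)\pi(S)$ gives $jZ_j=Z_k\pi_k(R)$. By (H1), for $|S|=k$ and $x\notin S$,

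$$B^{-2}\le\frac{\pi_j(S+x)/j}{\pi_k(S)/m}\le B^2. \tag{5}$$

Interchanging pore and matrix preserves the hypotheses and $\Delta$, and replaces $k$ by $n-1-k$. By (5) it changes the mean influence by a factor of at most $B^2$. It therefore suffices to treat $j\le m$.

*Step 1: adding one voxel.* Call two sets of equal size adjacent if they differ by one exchange of a pore voxel with a matrix voxel. For a function $G$ on $j$-sets, let $\operatorname{Lip}G$ be its largest difference between adjacent sets. Put

$$\mathcal E(f)=\frac1m\sum_{|T|=j}\pi_j(T)\sum_{x\in T,\ y\notin T}|f(T-x+y)-f(T)|.$$

Let $\Gamma$ be the smallest constant such that, for all $f$ and $G$,

$$|\operatorname{Cov}_{\pi_j}(f,G)|\le\Gamma\,\operatorname{Lip}G\ \mathcal E(f). \tag{6}$$

For increasing $f$ and $S=T-x$, each difference in $\mathcal E(f)$ is at most $D_xf(S)+D_yf(S)$. With (5) this gives $\mathcal E(f)\le2B^2jI_k(f)$.

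Now draw $S$ from $\pi_k$ and add $x\notin S$ with probability $w_x(S)$. Let $q$ be the density of the resulting law with respect to $\pi_j$. Since $\pi_j(q)=1$,

$$\pi_j(f)-\pi_k(f)=\sum_S\pi_k(S)\sum_{x\notin S}w_x(S)D_xf(S)-\operatorname{Cov}_{\pi_j}(f,q).$$

Consequently (3) holds with $C=2\gamma$ as soon as

$$\gamma^{-1}\le mw_x(S)\le\gamma\qquad\text{and}\qquad4\gamma B^2j\,\Gamma\operatorname{Lip}q\le1. \tag{7}$$

*Step 2: few pores or weak coupling.* Use the tilt of (H1) and take $w_x=r_x/R$, so that $\gamma=B^2$. For adjacent sets let $*$ denote the transposition of the two exchanged voxels. The definition of $\Delta$ gives, for adjacent $k$-sets $S$ and $S^*$,

$$\sum_{x\notin S}|r_x(S)-r_{x^*}(S^*)|\le\Delta. \tag{8}$$

Since $R\ge m/B$, the laws of the added voxel, matched by $*$, differ by at most $\Delta B/m$ in total variation.

Let $P$ be the Markov chain on $j$-sets that removes a uniformly chosen pore voxel and then adds a voxel according to $w$. It is reversible for $\pi_j$, and its off-diagonal entries are at most $B^2/(jm)$.

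Start two copies from adjacent sets $T,T^*$, and remove $x$ and $x^*$ respectively. With probability $1/j$ the copies coalesce. Otherwise the additions can be matched by $*$ except with probability $\Delta B/m$. The copies end at most one exchange apart if the matching succeeds, and at most two apart if it fails. If $\Delta Bj/m\le1/2$, it follows that

$$\operatorname{Lip}PG\le(1-1/j)(1+\Delta B/m)\operatorname{Lip}G\le\Big(1-\frac1{2j}\Big)\operatorname{Lip}G.$$

Insert this into the identity

$$\operatorname{Cov}_{\pi_j}(f,G)=\frac12\sum_{s\ge0}\sum_{T,T'}\pi_j(T)P(T,T')\,[f(T)-f(T')]\,[P^sG(T)-P^sG(T')].$$

The result is $\Gamma\le B^2$.

The density $q(T)$ is proportional to $\sum_{x\in T}1/R(T-x)$. This sum is at least $j/(mB)$, and by (8) its Lipschitz constant is at most $j\Delta B^2/m^2$. Hence $\operatorname{Lip}q\le\Delta B^3/m$, and (7) holds if $4B^9\Delta j/m\le1$. This proves (b).

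Now assume (H2) and (H3). Pinning all voxels except $x$ and $y$ gives $\delta_y(p_x)\le Ke^{-|x-y|/\xi}$, so $\Delta$ is bounded in terms of $B,K,\xi$. Thus there is an $\alpha=\alpha(B,K,\xi)\in(0,1]$ such that

$$j\le\alpha m\quad\Longrightarrow\quad\text{(3) holds and }\Gamma\le B^2. \tag{9}$$

*Step 3: a local representation of the fluctuations.* The weights for larger $j$ come from the following lemma.

**Lemma 5.** *Assume (H2), (H3) and $1/B'\le r_x\le B'$. For each $z\in V$ there are functions $v_x^z$, $x\in V$, with $v_x^z$ independent of $\sigma_x$, such that*

$$\sigma_z-\pi(\sigma_z)=\sum_x(\sigma_x-p_x)v_x^z, \tag{10}$$

$$v_z^z\ge1,\qquad0\le v_x^z\le Ce^{-c|x-z|},\qquad\delta_y(v_x^z)\le Ce^{-c|x-z|-c|y-z|}. \tag{11}$$

*The positive constants $c,C$ depend only on $B',K,\xi$.*

*Proof.* Let $Q$ run through the intersections of $V$ with the lattice cubes of side $\ell$, counted with multiplicity. Let $\Pi_Q$ be conditional expectation given the voxels outside $Q$. The operator $A=\ell^{-3}\sum_Q(1-\Pi_Q)$ is symmetric in $L^2(\pi)$ and annihilates only constants. Hence $Au=\sigma_z-\pi(\sigma_z)$ has a solution $u$. Put $d_x^\pm=\max\{0,\max_S(\pm D_xu)\}$.

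For $y\in Q$ one has $D_y\Pi_Qu=0$. For $y\notin Q$,

$$D_y\Pi_Qu(S)=(\Pi_QD_yu)(S+y)+E_Q.$$

Here $E_Q$ is the change in the average of $u(\cdot-y)$ when the conditional law in $Q$ given $S-y$ is replaced by that given $S+y$. By (H2) these two laws have an ordered coupling [7]. By (H3) a voxel $x$ differs in this coupling with probability at most $Ke^{-|x-y|/\xi}$. Therefore

$$\pm E_Q\le\sum_{x\in Q}Ke^{-|x-y|/\xi}d_x^\pm.$$

Applying $D_y$ to the equation for $u$ gives

$$D_yu(S)+\ell^{-3}\sum_{Q\not\ni y}\big[D_yu(S)-(\Pi_QD_yu)(S+y)\big]=1_{y=z}+\ell^{-3}\sum_{Q\not\ni y}E_Q.$$

The brackets are nonnegative at a maximum of $D_yu$ and nonpositive at a minimum. At most $\ell^2|x-y|$ cubes contain $x$ but not $y$. With $\kappa_{yx}=\ell^{-1}|x-y|Ke^{-|x-y|/\xi}$ it follows that

$$1_{y=z}-\sum_x\kappa_{yx}d_x^-\le D_yu\le1_{y=z}+\sum_x\kappa_{yx}d_x^+.$$

Fix $\ell$ so large that $\sum_x\kappa_{yx}e^{|x-y|/2\xi}\le1/2$. The left inequality gives $\max_y d_y^-\le\frac12\max_y d_y^-$, so $d^-=0$. The right inequality gives $\max_yd_y^+e^{|y-z|/2\xi}\le2$. Thus

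$$1_{y=z}\le D_yu\le2e^{-|y-z|/2\xi}. \tag{12}$$

Next put $A_Q=\sum_{x\in Q}(1-\Pi_{\{x\}})$ and define

$$g_Q=\int_0^\infty e^{-\tau A_Q}(u-\Pi_Qu)\,d\tau,\qquad v_x^z=\ell^{-3}\sum_{Q\ni x}D_xg_Q.$$

Then $A_Qg_Q=u-\Pi_Qu$. Since $(1-\Pi_{\{x\}})g=(\sigma_x-p_x)D_xg$, equation (10) follows.

The semigroup $e^{-\tau A_Q}$ is the heat bath dynamics in $Q$. By (H2), two copies started from $S+x$ and $S-x$ remain ordered under common updates. Since $u$ is increasing, $D_xg_Q\ge0$ for $x\in Q$. For $x=z$, the voxel $z$ has not been updated by time $\tau$ with probability $e^{-\tau}$. In that case the two values of $u$ differ by at least 1, by (12). Hence $D_zg_Q\ge1$ and $v_z^z\ge1$.

For the upper bounds, fix the voxels outside $Q$. Modulo constants, $g_Q=A_Q^{-1}u$. This inverse is a matrix of bounded size that depends smoothly on the conditional law in $Q$. That law lies in a fixed compact convex set of strictly positive laws, so the inverse is bounded and is a Lipschitz function of the law. By (12), $|D_xg_Q|\le Ce^{-|x-z|/2\xi}$ for $x\in Q$.

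Changing a voxel $y\notin Q$ changes $u$ by at most $\delta_y(u)$, and changes the conditional law by at most $Ce^{-|x-y|/\xi}$. Hence

$$\delta_y(D_xg_Q)\le Ce^{-|y-z|/2\xi}+Ce^{-|x-y|/\xi}e^{-|x-z|/2\xi}\le Ce^{-|y-z|/2\xi}.$$

For $y\in Q$ the same bound follows from the bound on $|D_xg_Q|$. Also $\delta_y(D_xg_Q)\le Ce^{-|x-z|/2\xi}$ for all $y$. The geometric mean of these two bounds completes (11). ∎

*Step 4: intermediate porosities.* Let $\alpha m/2\le j\le m$ with $m$ large, so that $j$, $m$ and $n$ are comparable. From now on $c$ and $C$ are positive constants depending only on $B,K,\xi$.

Choose the tilt for which the mean of $|S|$ equals $j$. As $j/n$ is bounded away from 0 and 1, (H1) gives $c\le r_x\le C$. Hence Lemma 5 applies, and $Z_k/Z_j\le C$. Define

$$v_x=\sum_zv_x^z,\qquad t_x=\sigma_x(1-p_x)v_x,$$

$$a^z=\sum_x(1-\sigma_x)p_xv_x^z,\qquad b^z=\sum_x\sigma_x(1-p_x)v_x^z,\qquad a=\sum_za^z.$$

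By (10), $b^z-a^z=\sigma_z-\pi(\sigma_z)$. Summation over $z$ yields the balance relation

$$\sum_xt_x(T)=a(T)\qquad\text{for }|T|=j. \tag{13}$$

From (11) and the decay of $\delta_y(p_x)$ one obtains

$$1\le v_x\le C,\quad0\le a^z\le C,\quad\delta_y(t_x)\le Ce^{-c|x-y|},\quad\delta_y(a^z)\le Ce^{-c|y-z|}.$$

It follows that $\delta_y(a)\le C$ and

$$\delta_y(D_xa)\le2\sum_z\min\{\delta_x(a^z),\delta_y(a^z)\}\le Ce^{-c|x-y|}.$$

Moreover $cn\le a\le Cn$ on all sets with at most $j$ elements.

Take $w_x=p_xv_x/a$. Then $c\le mw_x\le C$. For $x\notin S$ one has $\pi(S)p_x=\pi(S+x)(1-p_x)$. Together with (13), this shows that $q(T)$ is proportional to

$$\sum_x\frac{t_x(T)}{a(T-x)}=1+\psi(T),\qquad\psi(T)=\sum_x\frac{t_x(T)\,D_xa(T)}{a(T)\,a(T-x)}.$$

Use the last formula to define $\psi$ on smaller sets too. Then $|\psi|\le C/n$. Removing a voxel $y$ from $T$ changes the term with index $x$ by at most $Ce^{-c|x-y|}n^{-2}+Cn^{-3}$. Adjacent sets can be compared through their intersection, so

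$$\operatorname{Lip}q\le Cn^{-2}. \tag{14}$$

The same functions control the effect of pinning one pore voxel. The claim is that, for a constant $M=M(B,K,\xi)\ge1$ and all $G,z,z'$,

$$|\pi_j(G\mid z\in T)-\pi_j(G\mid z'\in T)|\le M\operatorname{Lip}G. \tag{15}$$

To prove it, normalize $\pi_j(G)=0$ and $\operatorname{Lip}G\le1$, so that $|G|\le n$. Put $\rho=a^z/a$ and

$$F(S,x)=\pi(S)\,p_x\,[v_x^z-\rho(S)v_x]\qquad(|S|=k,\ x\notin S).$$

Then $\sum_xF(S,x)=0$ and $\sum_x|F(S,x)|\le2\pi(S)a^z(S)\le C\pi(S)$. For fixed $S$ the values $G(S+x)$ differ by at most 1. Hence

$$\Big|\sum_{S,x}F(S,x)G(S+x)\Big|\le CZ_k.$$

On the other hand, (13) gives

$$\sum_{x\in T}F(T-x,x)=\pi(T)\Big[b^z(T)-\sum_xt_x(T)\rho(T-x)\Big]=\pi(T)\Big[\sigma_z-\pi(\sigma_z)+\sum_xt_xD_x\rho\Big].$$

Since $|D_x\rho|\le Ce^{-c|x-z|}n^{-1}+Cn^{-2}$, the last sum is at most $C/n$ in modulus. Multiplying by $G(T)/Z_j$ and summing over $T$ yields $|\pi_j(G\sigma_z)|\le C$.

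Finally, one exchange changes $\pi$ by a factor of at most $B^2$. Counting the exchanges into $z$ gives $j\,\pi_j(1-\sigma_z)\le B^2(n-j)\,\pi_j(\sigma_z)$, so $\pi_j(\sigma_z)\ge c$. Thus $|\pi_j(G\mid z\in T)|\le C$ for every $z$, and (15) follows.

*Step 5: a uniform bound on $\Gamma$.* Fix a large $m$. Let $\Gamma(j)$ be the supremum of $\Gamma$ over all laws on $j+m-1$ voxels that obey (H1)–(H3) with the given constants. Pinning $i$ voxels to be pore lowers $j$ by $i$ and leaves $m$ unchanged.

For $\alpha m<j\le m$ put $i=\lfloor j/2M\rfloor$, so that $j/4M\le i\le j/2$. Draw $T$ from $\pi_j$, and let $W$ be a uniformly chosen $i$-subset of $T$. Given $W$, the set $T\setminus W$ follows the pinned law conditioned to have $j-i$ pores. Define

$$UG(T)=\mathrm E\big[\,\mathrm E[G\mid W]\;\big|\;T\,\big].$$

For adjacent sets $T,T^*$ use the subsets $W,W^*$. They coincide with probability $1-i/j$. Otherwise they share $i-1$ voxels, and (15) applies to the law pinned on those voxels, because $j-i+1\ge\alpha m/2$. Therefore

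$$\operatorname{Lip}UG\le(i/j)M\operatorname{Lip}G\le\tfrac12\operatorname{Lip}G.$$

Since $\pi_j[f(G-UG)]=\mathrm E\operatorname{Cov}(f,G\mid W)$, telescoping gives

$$\operatorname{Cov}_{\pi_j}(f,G)=\sum_{s\ge0}\mathrm E\operatorname{Cov}(f,U^sG\mid W).$$

Apply (6) to each conditional covariance. The average over $W$ of the conditional $\mathcal E(f)$ equals $(1-i/j)\mathcal E(f)$. Hence $\Gamma(j)\le2\Gamma(j-i)$.

After at most $1+4M\log(1/\alpha)$ such steps the range (9) is reached. Thus $\Gamma\le C$ for all $j\le m$. With (14) this gives $j\,\Gamma\operatorname{Lip}q\le C/n$ for $\alpha m<j\le m$, so (7) holds for large $n$. Together with (9) this proves (a). ∎

**Proof of Corollary 2.** A crossing needs $L$ pore voxels, and blocking the $L^2$ parallel columns needs $L^2$ matrix voxels. For $L-1\le k\le L^3-L^2$, choose a $k$-set that avoids one transverse plane and contains the rest of one column. This set is blocked, and opening one voxel makes it percolate. Hence $I_k(f_0)>0$, and (3) gives strict increase.

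For (4), tilt so that $\phi\le p_x\le\phi_+$. Then $\pi$ lies stochastically between the independent laws of densities $\phi$ and $\phi_+$. A binomial variable with integer mean $k$ has median $k$ [15], so $\pi(|S|\ge k)\ge1/2$. Monotonicity now gives

$$\tfrac12\lambda(\phi,L)\le\pi(f_0)\le\Theta_L(\phi_+).$$

The tilt with $\phi_-\le p_x\le\phi$ gives the lower bound in the same way. ∎

**Proof of Corollary 3.** Here $p_x$ is an average, over the exterior of the cell, of the single site conditional probabilities of the Ising model. This gives (H1) with $B=\exp(2\beta\sum_yJ_{xy})$. The FKG inequality gives (H2).

Ding, Song and Sun [16, Theorem 1.1] proved that, for a ferromagnet on a finite graph with arbitrary, possibly infinite, external fields,

$$\langle s_x\mid s_y=1\rangle-\langle s_x\mid s_y=-1\rangle\le2\langle s_xs_y\rangle_0.$$

The right side refers to the same graph in zero field. Tilts, pinnings and boundary conditions are all external fields. By Griffiths' inequality the right side is bounded by its infinite volume value, which decays exponentially for $\beta<\beta_c$ [17]. Passing to infinite volume gives (H3), uniformly in $h$, and Theorem 1(a) applies.

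As $\beta\to0$ one has $B\to1$ and $\sum_{x\ne y}\langle s_xs_y\rangle_0\to0$. Hence $\Delta\to0$, and Theorem 1(b) applies. ∎

**Proof of Theorem 4.** Partition $\mathbb Z^3$ into translates of the block $\{0,\dots,4\}^3$, and let the cell be a union of blocks. Let the *channel* $X$ consist of the 13 voxels with at least two zero coordinates. Let the *vug* be $Y=\{1,2,3\}^3$, with 27 voxels.

Suppose first that the blocks are independent and that each has pore space $X$ with probability above $7/8$. Face-adjacent channels are connected. In a layer of blocks parallel to the chosen axis, a crossing can therefore fail only if a transverse chain of at least $L/5$ other blocks exists, with diagonal steps allowed. Path counting bounds this probability by $CL(7/8)^{L/5}$.

Suppose instead that each block has pore space $Y$ with probability above $7/8$. Vugs are isolated, so a crossing needs a face-connected chain of at least $L/5$ other blocks. This has probability at most $CL^2(5/8)^{L/5}$.

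(a) Let the blocks be independent. Each has pore space $X$ or $Y$, with probability $(1-\theta)/2$ each, and a uniformly random pore space with probability $\theta>0$. Then (H1) and (H3) hold.

Tilt so that a block has on average 14 pores. As $\theta\to0$, the tilted probability of $X$ tends to $13/14$. If the average is 26 instead, the tilted probability of $Y$ tends to $13/14$. Fix $\theta$ so that both exceed $7/8$.

By the local limit theorem, the porosities $14/125$ and $26/125$ have probability at least $cn^{-1/2}$ under the respective tilts. Conditioning on them preserves the two exponential estimates, which proves (a).

(b) Toss two independent fair coins for the whole medium. Given the coins, let the voxels be independent. The pore probability is $1-\theta$ on all channel voxels if the first coin shows heads, $1-\theta$ on all vug voxels if the second does, and $\theta$ in all other cases. Choose $\theta>0$ with $(1-\theta)^{125}>7/8$.

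Then (H1) holds. So does (H2), because the posterior probability of heads increases with $S$ for each coin. The four outcomes have the distinct mean porosities $\theta+(1-2\theta)\nu/125$, with $\nu=0,13,27,40$.

Let $\phi_1(L)$ and $\phi_2(L)$ be most likely porosities under the outcomes $\nu=13$ and $\nu=27$. Each has probability at least $1/(n+1)$ under its own outcome, and so converges to the corresponding mean. Under the other outcomes it has exponentially small probability. The two estimates above give $\lambda(\phi_1,L)\to1$ and $\lambda(\phi_2,L)\to0$. This medium is not ergodic, and (2) is an ensemble average.

(c) Let $h\to-\infty$ and then $\beta\to\infty$. The first limit makes the neighbours of the cell matrix. The second makes $\pi_k$ uniform on the $k$-subsets of the cell with least surface area.

The area is at least $2(P_1+P_2+P_3)$, where the $P_i$ are the sizes of the three coordinate projections. The Loomis–Whitney inequality states that $P_1P_2P_3\ge k^2$, with equality only for product sets [18].

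Put $l=L-1$. For $k=l^3$ it follows that the only minimizers are cubes of side $l$, which do not percolate.

For the smaller value $k=l^3-l$, the box with sides $l+1,l,l-1$ percolates when suitably oriented, and has area $6l^2-2$. A smaller area would require $P_1+P_2+P_3\le3l^2-2$, and hence $P_1P_2P_3\le l^2(l^2-1)^2=k^2$. Equality would force a product set with projections $l^2,l^2-1,l^2-1$. One of its factors would have size $(l^2-1)/l$, which is not an integer. So the box is a minimizer.

Therefore $\lambda$ has a positive limit at $k=l^3-l$ and the limit 0 at $k=l^3$. The decrease persists for suitable finite $\beta$ and $h$. ∎

The expectation tested in [2] is thus a theorem for attractive media with short range correlations, whatever their anisotropy. A statistically significant dip in a sufficiently large cell excludes all such models with the given constants. Theorem 4 exhibits two mechanisms that produce dips at arbitrarily large $L$: competition between connected and isolated pore types, and macroscopic heterogeneity.

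Some questions remain open. The value of $L_0$ has not been estimated, and it is not claimed that a particular sandstone obeys the hypotheses. The critical Ising model is not covered. Finally, (4) locates the rise of $\lambda$ only within an interval, and convergence to a sharp step has not been proved.
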